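\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\newcommand{\CO}{\mathcal{O}}
\newcommand{\CF}{\mathcal{F}}
\newcommand{\CJ}{\mathcal{J}}
\newcommand{\CU}{\mathcal{U}}
\newcommand{\CV}{\mathcal{V}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\DeclareMathOperator{\cone}{Cone}
\DeclareMathOperator{\conv}{Conv}
\DeclareMathOperator{\ord}{ord}

\title{Sharp bounds for jet ampleness on singular toric and spherical varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

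\begin{abstract}
A line bundle is $k$-jet ample when its sections interpolate arbitrary jets along fat points of total multiplicity $k+1$. We prove that an ample line bundle on a projective spherical variety of dimension $n\ge2$, with arbitrary singularities, is $k$-jet ample once its degree on every Borel-stable curve is at least $k+n-2$. This sharp bound was known for toric varieties by work of Gonz\'alez and Zhu. We deduce it from a local criterion that also lowers their singularity-dependent toric bound. For large $k$, the new bound is the best possible one for every toric singularity. As an application, we prove the $k$-jet form of Fujita's conjecture for all projective spherical varieties.
\end{abstract}

\maketitle

\section{Introduction}

This article concerns numerical criteria for jet ampleness on singular varieties with a large group of symmetries. Following Beltrametti, Francia and Sommese \cite{BFS89}, a line bundle $L$ on a projective variety $X$ is \emph{$k$-jet ample} if
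\begin{equation}\label{eq.ev}
H^0(X,L)\longrightarrow\bigoplus_i L\otimes\CO_X/\m_{x_i}^{k_i}
\end{equation}
is onto whenever the $x_i$ are distinct points and the $k_i$ are positive integers with sum $k+1$. The cases $k=0$ and $k=1$ are global generation and very ampleness. We use the same definition for coherent sheaves. We say that $L$ \emph{generates $k$-jets at $x$} if \eqref{eq.ev} is onto for the single point $x$.

Gonz\'alez and Zhu attached a constant $\Gamma_X$ to the singularities of a projective toric variety $X$. They proved that an ample $L$ is $k$-jet ample if $L\cdot C\ge k+\Gamma_X$ for all invariant curves $C$, and that $\Gamma_X\le n-2$ in dimension $n\ge2$ \cite[Theorem 1.2, Corollary 1.3]{GZ22}.

We improve this theorem in two ways. First, we prove it, with the same bound $k+n-2$, for all \emph{spherical} varieties. These are the normal varieties with an action of a connected reductive group $G$ for which a Borel subgroup $B$ has a dense orbit. They include toric varieties, flag varieties, and all normal equivariant compactifications of reductive groups and symmetric spaces. Second, we replace $k+\Gamma_X$ by a threshold that is optimal at each toric singularity when $k$ is large.

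\subsection{Earlier results}

On a smooth toric variety, $k$-jet ampleness is equivalent to $L\cdot C\ge k$, by a theorem of Di Rocco \cite{DR99}. On a singular one, Ewald and Wessels \cite{EW91} showed that $L^{\otimes(n-1)}$ is very ample, and their argument underlies the inequality $\Gamma_X\le n-2$. A strengthening of the case $k=1$ in another direction, towards projective normality, is studied in \cite{SWZ24}. Fujita's conjectures were proved for toric varieties by Musta\c{t}\u{a} \cite{Mus02}, Fujino \cite{Fuj03} and Payne \cite{Pay06}, and their $k$-jet version is \cite[Theorem 1.9]{GZ22}.

On spherical varieties, Brion described the ample line bundles, showed that they are globally generated, and studied the cone of curves and the canonical divisor \cite{Br89,Br93,Br97}. We know of no earlier sharp bound for very ampleness or jet ampleness that covers all singular spherical varieties.

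\subsection{Main results on $k$-jet ampleness}

In Definition~\ref{def.constants} we attach an integer $\gamma_{Y,k}$ and a number $\Gamma_Y$ to each closed $G$-orbit $Y\subseteq X$. They do not depend on the line bundle. Let $\gamma_{X,k}$ and $\Gamma_X$ be their maxima over all $Y$.

\begin{theorem}\label{thm.main}
Let $L$ be an ample line bundle on a projective spherical variety $X$, and let $k\ge0$. If
\[
L\cdot C\ \ge\ \max\bigl\{k+\gamma_{X,k},\ \lceil k/2\rceil+\lfloor\Gamma_X\rfloor\bigr\}
\]
for every $B$-stable curve $C$, then $L$ is $k$-jet ample.
\end{theorem}

When $X$ is toric, $\Gamma_X$ is the constant of Gonz\'alez and Zhu and $\gamma_{X,k}\le\lceil\Gamma_X\rceil$. Since degrees are integers, Theorem~\ref{thm.main} contains their theorem. The main work in the general case is to show that both constants are at most $n-2$, which gives the following statement.

\begin{theorem}\label{thm.dim}
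Let $L$ be an ample line bundle on a projective spherical variety of dimension $n\ge2$. If $L\cdot C\ge k+n-2$ for every $B$-stable curve $C$, then $L$ is $k$-jet ample. The number $k+n-2$ cannot be lowered in general.
\end{theorem}

\begin{corollary}\label{cor.powers}
On a projective spherical variety of dimension $n\ge2$, a tensor product of at least $k+n-2$ ample line bundles is $k$-jet ample. In particular, $L^{\otimes(n-1)}$ is very ample for every ample $L$.
\end{corollary}

These results come from a criterion with one condition for each closed orbit. It uses an integer $\ell_Y$ that measures the positivity of $L$ at $Y$ (Definition~\ref{def.length}). At a toric fixed point, $\ell_Y$ is the least degree of an invariant curve through the point.

\begin{theorem}\label{thm.local}
Let $L$ be an ample line bundle on a projective spherical variety. If
\begin{equation}\label{eq.hyp}
\ell_Y\ \ge\ \max\bigl\{k+\gamma_{Y,k},\ \lceil k/2\rceil+\lfloor\Gamma_Y\rfloor\bigr\}
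\end{equation}
for every closed orbit $Y$, then $L$ is $k$-jet ample.
\end{theorem}

Let $Q$ be a full-dimensional, strictly convex, rational polyhedral cone with respect to a lattice $M$. Say that a toric fixed point has \emph{type $Q$} if its affine chart is $\operatorname{Spec}\Bbbk[Q\cap M]$.

\begin{theorem}\label{thm.optimal}
For every such $Q$ there is an integer $\gamma_Q\ge0$ with the following properties for all large $k$.
\begin{enumerate}
\item At a fixed point of type $Q$, condition \eqref{eq.hyp} reads $\ell_Y\ge k+\gamma_Q$.
\item There is a polarized toric variety $(X,L)$ with $L\cdot C\ge k+\gamma_Q-1$ for all invariant curves $C$, and with a fixed point of type $Q$ at which $L$ does not generate $k$-jets.
\end{enumerate}
\end{theorem}

The saving can grow linearly with the dimension: Example~\ref{ex.gap} has $\gamma_Q=0$ and $\Gamma_Q\ge(n-3)/2$. One might hope that the optimal bound for jets at one point gives jet ampleness for every $k$. Example~\ref{ex.counter} disproves this for each $k\ge3$, and shows that the second term in \eqref{eq.hyp} cannot be omitted.

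It is natural to ask whether $n$ can be replaced in Theorem~\ref{thm.dim} by $\max\{r,2\}$, where $r$ is the rank of $X$. Lemma~\ref{lem.horo} gives this for horospherical varieties. We do not settle the question in general.

\subsection{Application: Fujita's conjecture for $k$-jets}

\begin{theorem}\label{thm.fujita}
Let $L$ be an ample line bundle on a projective spherical variety $X$ of dimension $n$. If $L\cdot C\ge n+k+1$ for every $B$-stable curve $C$, then the sheaf $\omega_X\otimes L$ is $k$-jet ample.
\end{theorem}

The canonical divisor need not be $\Q$-Cartier, and $\PP^n$ shows that the bound is sharp. If $X$ is Gorenstein, the theorem says in particular that $K_X+(n+2)A$ is very ample for every ample Cartier divisor $A$.

\subsection{Organization of the article}

Section~\ref{sec.jets} proves the criteria, Section~\ref{sec.examples} treats optimality, and Section~\ref{sec.fujita} proves Theorem~\ref{thm.fujita}. Two inputs are postponed. Section~\ref{sec.division} proves a division theorem for sections on toroidal varieties and uses it to bound the constants. Section~\ref{sec.curves} compares $\ell_Y$ with degrees of curves.

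\subsection{Notation and conventions}

The ground field $\Bbbk$ is algebraically closed of characteristic zero. For toric varieties, all results except Theorem~\ref{thm.fujita} hold in any characteristic with the same proofs. For the standard facts recalled here, see \cite{Br89,Kn91,Per14,Tim11}.

Throughout, $X$ is a projective spherical $G$-variety of dimension $n\ge1$ with open $G$-orbit $X^\circ$, and $B^-$ is a Borel subgroup opposite to $B$. After passing to a finite cover of $G$, every line bundle can be linearized. Its sections over $X^\circ$ then form a multiplicity-free $G$-module.

The weights of the $B$-eigenvectors in $\Bbbk(X)$ form a lattice $M$ of rank $r$. We write $\chi^u$ for the eigenvector of weight $u$, normalized to be $1$ at a base point of the open $B$-orbit. The order of $\chi^u$ along a $B$-stable prime divisor $E$ is $\langle E,u\rangle$. A \emph{color} is such a divisor that is not $G$-stable. The $G$-invariant $\Q$-valuations form a cone
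\[
\CV=\{\nu\in\operatorname{Hom}(M,\Q)\mid\langle\nu,\sigma\rangle\le0\text{ for all }\sigma\in\Sigma\},
\]
where the set $\Sigma$ of \emph{spherical roots} consists of linearly independent primitive vectors of $M$. We write $u\preceq\xi$ if $\xi-u\in\cone(\Sigma)$. The variety is \emph{horospherical} if $\Sigma=\emptyset$. If $n=r$, then $G$ acts through a torus, $X$ is toric, and there are no colors or spherical roots.

An ample line bundle $L=\CO_X(\sum a_EE)$ is globally generated. Put
\[
P=\{u\in M_\Q\mid a_E+\langle E,u\rangle\ge0\text{ for all }E\},\qquad\widehat P=P-\cone(\Sigma).
\]
Then $H^0(X,L^{\otimes j})=\bigoplus_{u\in jP\cap M}R_{j,u}$, where $R_{j,u}$ is the simple module generated by $\chi^u$. For a face $\Phi$ of $\widehat P$, the modules $R_{j,u}$ with $u\notin j\Phi$ span the ideal of an orbit closure $X_\Phi$. This gives a bijection between the vertices $v_Y$ of $\widehat P$ and the closed orbits $Y$. The vertex $v_Y$ lies in $P\cap M$, and the section $\chi^{v_Y}$ vanishes exactly on those $E$ that do not contain $Y$. The normal fan of $\widehat P$ does not depend on $L$. Each $Y$ contains one $B^-$-fixed point $x_Y$, and $\chi^{v_Y}$ does not vanish there. We call two closed orbits \emph{adjacent} if their vertices span an edge of $\widehat P$.

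\section{Generation of jets on spherical varieties}\label{sec.jets}

\subsection{The filtration $\CF_t$ and the constants $\gamma_{Y,k}$ and $\Gamma_Y$}

For an integral combination of colors $\delta=\sum\delta_DD$ and $\xi\in M_\Q$, define a space of rational functions by
\[
F(\delta,\xi)=\{f\in H^0(X^\circ,\CO(\delta))\mid\nu(f)\ge\langle\nu,\xi\rangle\text{ for all }\nu\in\CV\}.
\]
These spaces increase with $\delta$, and $F(\delta,\xi)F(\delta',\xi')\subseteq F(\delta+\delta',\xi+\xi')$. Each nonzero $\nu\in\CV$ is proportional to the order along a $G$-stable divisor of a smooth embedding of $X^\circ$. Hence $F(\delta,\xi)$ is a $G$-submodule of $H^0(X^\circ,\CO(\delta))$, and
\[
F(\delta,\xi)=\bigoplus_u V(\delta,u).
\]
Here $u\in M$ runs over the weights with $u\preceq\xi$ and $\delta_D+\langle D,u\rangle\ge0$ for all colors $D$, and $V(\delta,u)$ is the simple module generated by $\chi^u$.

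Fix an ample $L$ and a closed orbit $Y$. When working at $Y$, we choose the divisor of $L$ so that $v_Y=0$. Sections of powers of $L$ are then regular functions on the affine open set $U$ where the section $1$ does not vanish. Let $I\subseteq\CO(U)$ be the ideal of $Y\cap U$. Call a color \emph{inner} if it contains $Y$ and \emph{outer} otherwise.

Let $w_1,\dots,w_m$ be the primitive vectors along the bounded edges of $\widehat P$ at $0$. The tangent cone of $\widehat P$ at $0$ is the strictly convex cone
\[
Q=\cone(w_1,\dots,w_m)-\cone(\Sigma).
\]
For $\mu\in\Q_{\ge0}^m$, put $\xi_\mu=\sum\mu_iw_i$ and $|\mu|=\sum\mu_i$. For $u\in Q$, the set
\[
\Pi_u=\{\mu\in\Q_{\ge0}^m\mid u\preceq\xi_\mu\}
\]
is a nonempty polytope. Let $W_{\min}(u)$ and $W_{\max}(u)$ be the least and greatest values of $|\mu|$ on it. On toric varieties these are the weight functions of \cite{Pay06,GZ22}. If $\chi^u\in\CO(U)$, let $k_u$ be the largest integer with $\chi^u\in I^{k_u}$.

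\begin{definition}
Let $\delta$ be an integral combination of outer colors, let $\mu\in\Q_{\ge0}^m$, and put $\eta_D=\delta_D+\langle D,\xi_\mu\rangle$. The pair $(\delta,\mu)$ is \emph{admissible} if $\eta_D\ge0$ for all outer colors $D$. Its \emph{size} is
\[
|\mu|+\sum_{D\text{ outer}}\lfloor\eta_D\rfloor.
\]
Let $\CF_t$ be the sum of the spaces $F(\delta,\xi_\mu)$ over all admissible pairs of size at most $t$.
\end{definition}

Put $\delta_i=-\sum_{D\text{ outer}}\langle D,w_i\rangle D$ and
\[
V_i=F(\delta_i,w_i),\qquad V_D=F(D,0),\qquad\CU=\Bbbk+\sum_iV_i+\sum_{D\text{ outer}}V_D.
\]

\begin{lemma}\label{lem.basic}
Let $\delta$ be an integral combination of outer colors and let $\mu\in\Q^m_{\ge0}$.
\begin{enumerate}
\item We have $F(\delta,\xi_\mu)\subseteq\bigoplus_{u\preceq\xi_\mu}R_{j,u}$ for large $j$, and $\CO(U)=\bigcup_t\CF_t$.
\item We have $R_{j,u}\subseteq I^{k_u}$, and $k_u\ge1$ if $u\ne0$.
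\item We have $\chi^{w_i}\in V_i\subseteq I$, $1\in\CF_0$, and $\CU\cdot\CF_t\subseteq\CF_{t+1}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $\delta_L=\sum a_DD$, where the sum is over the colors. For large $j$ we have $\delta\le j\delta_L$ and $\xi_\mu\in jP$. Then $F(\delta,\xi_\mu)\subseteq F(j\delta_L,\xi_\mu)=\bigoplus_{u\preceq\xi_\mu}R_{j,u}$. Conversely, the $R_{j,u}$ span $\CO(U)$, and $R_{j,u}\subseteq F(j\delta_L,\xi_\mu)$ for any $\mu\in\Pi_u$. Any pair becomes admissible when $\delta$ is enlarged.

(2) The sheaf $L^{\otimes j}\otimes\CO_X/\mathcal I_Y^c$ is $G$-linearized and supported on one orbit, so it has no embedded points. The sections of $L^{\otimes j}$ lying in $I^c$ therefore form a $G$-submodule, which gives the inclusion. If $u\ne0$, some $E\supseteq Y$ has $\langle E,u\rangle>0$, because $0$ is a vertex of $P$. So $\chi^u\in I$.

(3) Since $Q$ is strictly convex, $0\not\preceq w_i$. Thus $V_i\subseteq I$ by (1) and (2). The other claims follow from the definitions.
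\end{proof}

\begin{definition}\label{def.constants}
Let $t_Y(j)$ be the least integer $t\ge0$ for which $\CF_t\to\CO_X/\m_{x_Y}^{j+1}$ is onto. Define
\[
\gamma_{Y,k}=\max_{\lfloor k/2\rfloor\le j\le k}\bigl(t_Y(j)-j\bigr),\qquad
\Gamma_Y=\sup_{\chi^u\in\CO(U)}\bigl(W_{\max}(u)-k_u\bigr).
\]
\end{definition}

At a toric fixed point, $\Gamma_Y$ is the constant $\Gamma_Q$ of \cite[Definition 2.3, Remark 2.4]{GZ22}. It satisfies $\Gamma_Q\le\max\{\dim Q-2,0\}$ by \cite[Lemma 2.6]{GZ22}. In this case $\CF_t$ is spanned by the $\chi^u$ with $W_{\min}(u)\le t$, so
\begin{equation}\label{eq.toric}
t_Y(j)=\bigl\lceil\max\{W_{\min}(u)\mid u\in Q\cap M,\ k_u\le j\}\bigr\rceil.
\end{equation}

\begin{lemma}\label{lem.horo}
If $X$ is horospherical, for instance toric, then $\Gamma_Y\le\Gamma_Q$ and $\gamma_{Y,k}\le\lceil\Gamma_Q\rceil$. Hence both are at most $\max\{r-2,0\}$.
\end{lemma}

\begin{proof}
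For $u\in Q\cap M$, let $c_u$ be the largest number of nonzero elements of $Q\cap M$ with sum $u$. Then $k_u\ge c_u\ge W_{\max}(u)-\Gamma_Q$, so $\Gamma_Y\le\Gamma_Q$.

Every nonzero $F(\delta,\xi)$ is simple, so a product of two of them is the whole of $F(\delta+\delta',\xi+\xi')$. Put $F_u=F(-\sum_{D\text{ outer}}\langle D,u\rangle D,u)$. It follows that $\CO(U)$ is spanned by the spaces $F_u\cdot(\CU\cap\m_{x_Y})^i$. Such a space lies in $\m_{x_Y}^{c_u+i}$ and in $\CF_{c_u+i+\Gamma_Q}$. Thus $t_Y(j)\le j+\lceil\Gamma_Q\rceil$.
\end{proof}

\subsection{Reduction to at most two fixed points}

The first half of the next argument is the one used in \cite{DR99,GZ22}.

\begin{proposition}\label{prop.reduction}
If a $G$-linearized coherent sheaf $\mathcal E$ on $X$ is not $k$-jet ample, then its evaluation map \eqref{eq.ev} fails to be onto for some points among the $x_Y$. If $\mathcal E$ is a line bundle, at most two points are needed.
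\end{proposition}

\begin{proof}
Consider the subscheme of $X^{k+1}\times X$ defined by the product of the ideals of the $k+1$ diagonals $\{y_i=x\}$. It is finite over $X^{k+1}$, so the evaluation maps are the fibers of one map of coherent sheaves on $X^{k+1}$. The support of its cokernel is closed, nonempty and $G$-stable. By Borel's theorem, it contains a $B^-$-fixed point.

For these points, the annihilator of the image of \eqref{eq.ev} contains a $B^-$-eigenvector $(\varphi_i)_i$. The pullbacks of the $\varphi_i$ lie in one $B^-$-eigenspace of $H^0(X,\mathcal E)^*$. For a line bundle this eigenspace has dimension at most one. So one or two of the nonzero $\varphi_i$ already have linearly dependent pullbacks. Discard the other points and raise one multiplicity to restore the sum $k+1$.
\end{proof}

\subsection{Generation of jets at one fixed point}

\begin{definition}\label{def.length}
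With $v_Y=0$, let $\ell_Y$ be the minimum of the lattice lengths of the bounded edges of $\widehat P$ at $0$ and of the coefficients $a_D$ of the outer colors.
\end{definition}

\begin{proposition}\label{prop.one}
We have $\CF_{\ell_Y}\subseteq H^0(X,L)$. Hence $L$ generates $j$-jets at $x_Y$ whenever $\ell_Y\ge t_Y(j)$.
\end{proposition}

\begin{proof}
Let $(\delta,\mu)$ be admissible of size at most $\ell=\ell_Y$. The points $\ell w_i$ lie in $P$, so for every $E$,
\[
a_E+\langle E,\xi_\mu\rangle\ge(1-|\mu|/\ell)\,a_E\ge0.
\]
If $E$ is $G$-stable, this shows that $\ord_E\ge-a_E$ on $F(\delta,\xi_\mu)$. If $D$ is an outer color, it gives $a_D+\langle D,\xi_\mu\rangle\ge\ell-|\mu|\ge\lfloor\eta_D\rfloor$. Thus $a_D-\delta_D\ge\lfloor\eta_D\rfloor-\eta_D>-1$, and so $\delta_D\le a_D$. For an inner color, $\delta_D=a_D=0$.
\end{proof}

\subsection{Vanishing at a second fixed point}

The division into two cases below follows \cite[Lemma 2.15, Proposition 2.16]{GZ22}.

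\begin{proposition}\label{prop.two}
Let $Y'\ne Y$ be a closed orbit and put $x'=x_{Y'}$. Let $\CF_t$ be the filtration at $Y$.
\begin{enumerate}
\item If $Y'$ is adjacent to $Y$ and $0\le c\le\ell_Y$ is an integer, then every section of $L$ in $\CF_{\ell_Y-c}$ lies in $\m_{x'}^cL$.
\item If $Y'$ is not adjacent to $Y$, then a product of $j$ sections of $L$ in $\CF_{\ell_Y}$ vanishes at $x'$ to order at least $j\ell_{Y'}-\lfloor\Gamma_{Y'}\rfloor$.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) Let $w_i$ point towards $v_{Y'}$ and let $f\in\CF_{\ell_Y-c}$. Then $f\chi^{cw_i}\in\CF_{\ell_Y}$ is also a section of $L$. By Lemma~\ref{lem.basic}(3) at $Y'$, the function $\chi^{-w_i}$ is regular near $x'$ and vanishes there. Now write $f=(\chi^{-w_i})^c\cdot f\chi^{cw_i}$.

(2) Use primes for the objects attached to $Y'$, and put $v'=v_{Y'}$. Every vertex $z\ne v'$ of $\widehat P$ has $W'_{\max}(z-v')\ge\ell_{Y'}$. Otherwise $v'+(1+\epsilon)(z-v')$ would lie in $\widehat P$ for small $\epsilon>0$, and $z$ would not be a vertex.

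If $|\mu|\le\ell_Y$, then $\xi_\mu$ is a convex combination of $v_Y$ and its neighbors, none of which is $v'$. So the product lies in a sum of modules $R_{j,u}$ with $u\preceq j\xi$ for such convex combinations $\xi$. The function $W'_{\max}$ is concave, homogeneous, and order-reversing for $\preceq$. Hence $W'_{\max}(u-jv')\ge j\ell_{Y'}$, and $k'_{u-jv'}\ge j\ell_{Y'}-\lfloor\Gamma_{Y'}\rfloor$. Apply Lemma~\ref{lem.basic}(2) at $Y'$.
\end{proof}

\subsection{Proofs of the criteria}

\begin{proof}[Proof of Theorem~\ref{thm.local}]
Since $\ell_Y\ge t_Y(k)$, Proposition~\ref{prop.one} gives $k$-jets at each $x_Y$. By Proposition~\ref{prop.reduction}, it remains to treat two points $x_Y$ and $x_{Y'}$ with multiplicities $k_1\ge k_2\ge1$ and $k_1+k_2=k+1$.

We have $k_1-1\ge\lfloor k/2\rfloor$, so $t_Y(k_1-1)\le k_1-1+\gamma_{Y,k}\le\ell_Y-k_2$. The sections in $\CF_{\ell_Y-k_2}$ therefore map onto $L/\m_{x_Y}^{k_1}L$. We also have $k_2\le\lceil k/2\rceil\le\ell_{Y'}-\lfloor\Gamma_{Y'}\rfloor$. In either case of Proposition~\ref{prop.two}, these sections vanish to order at least $k_2$ at $x_{Y'}$. So the image of \eqref{eq.ev} contains the first summand. It also projects onto the second, and hence is everything.
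\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm.main}]
By Proposition~\ref{prop.curves}, each $\ell_Y$ is at least the degree of some $B$-stable curve. So \eqref{eq.hyp} holds for all $Y$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm.dim} and Corollary~\ref{cor.powers}]
Both $\gamma_{X,k}$ and $\Gamma_X$ are at most $n-2$, by Lemma~\ref{lem.horo} if $n=r$ and by Theorem~\ref{thm.bounds} if $n>r$. Apply Theorem~\ref{thm.main}. Sharpness is shown by the toric varieties of \cite[Example 3.1]{GZ22}. In the corollary, each ample factor has degree at least one on every curve.
\end{proof}

\section{Optimality and examples}\label{sec.examples}

All varieties in this section are toric.

\subsection{The best bound for a given singularity}

\begin{proof}[Proof of Theorem~\ref{thm.optimal}]
Let $n=\dim Q$ and let $t(j)$ be given by \eqref{eq.toric}. Taking $u=jw_1$ shows that the maximum in \eqref{eq.toric} is at least $j$.

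Let $j\ge n$ and let $u$ attain this maximum. Some $\mu\in\Pi_u$ computing $W_{\min}(u)$ has at most $n$ nonzero entries, so $\mu_i\ge1$ for some $i$. Then $u'=u-w_i$ lies in $Q\cap M$, with $k_{u'}\le j-1$ and $W_{\min}(u')\ge W_{\min}(u)-1$. Thus $t(j)-j\le t(j-1)-(j-1)$. The nonnegative integers $t(j)-j$ therefore stabilize at a value $\gamma_Q$. For large $k$ we have $\gamma_{Y,k}=\gamma_Q$ and $k\ge\lceil k/2\rceil+\Gamma_Q$, which proves (1).

For (2), put $\ell=k+\gamma_Q-1=t(k)-1$ and
\[
P=\ell\cdot\conv(0,w_1,\dots,w_m)=\{u\in Q\mid W_{\min}(u)\le\ell\}.
\]
Every edge of $P$ has lattice length at least $\ell$, and the vertex $0$ has type $Q$. By \eqref{eq.toric}, some $u\in Q\cap M$ with $k_u\le k$ lies outside $P$. The $k$-jet of $\chi^u$ does not come from a global section.
\end{proof}

\subsection{Two examples}

Both examples use the following construction. Given nonzero $f,g\in\Z_{\ge0}^d$, adjoin to $\Z^d_{\ge0}$ at least two generators $a_i$ and at least two generators $b_j$, subject to $\sum a_i=f$ and $\sum b_j=g$. Call the resulting monoid $S$. Each element of its group has a unique \emph{normal form}
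\[
z+\sum\alpha_ia_i+\sum\beta_jb_j,\qquad z\in\Z^d,\quad\min\alpha_i=\min\beta_j=0,
\]
and it lies in $S$ exactly when $z\in\Z_{\ge0}^d$. Hence $S$ is saturated. The faces of its cone are found by assigning nonnegative values to the generators, subject to the two relations.

\begin{example}\label{ex.gap}
For $n\ge4$, let $S=Q\cap M$ have generators $z,a_1,\dots,a_{n-1},b_1,b_2$ with $\sum a_i=b_1+b_2=2z$. Then $\dim Q=n$, and the primitive ray generators are the $a_i$ and the $b_j$. Every generator of $S$ has $W_{\min}\le1$, so $W_{\min}(u)\le k_u$ for all $u$, and $\gamma_Q=0$. On the other hand $k_z=1$ and $W_{\max}(z)\ge(n-1)/2$, so $\Gamma_Q\ge(n-3)/2$. At such a point \cite[Theorem 1.7]{GZ22} requires degree at least $k+(n-3)/2$. For large $k$, Theorem~\ref{thm.local} requires only degree $k$.
\end{example}

\begin{example}\label{ex.counter}
For each $k\ge3$ we construct $(X,L)$ with $L\cdot C\ge k+\gamma_{X,k}$ for all invariant curves, such that $L$ is not even $3$-jet ample. By Proposition~\ref{prop.one} and Borel's theorem, this $L$ does generate $k$-jets at every point.

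Put $p=k+3$, $q=p+1$, $A=q+1$ and $A'=2A^2$. Start from the free monoid on $x,y$. Adjoin $Ap+A'q$ generators $a_i$ and $A'p+Aq$ generators $b_j$ with
\[
\sum a_i=Ax+A'y,\qquad\sum b_j=A'x+Ay.
\]
Grade $S$ by $\deg x=p$, $\deg y=q$ and $\deg a_i=\deg b_j=1$. Let $P$ be the slice of its cone in degree $2pq$.

The vertices of $P$ are $v=2qx$, $v'=2py$, and the points $2pq\,c$ with $c\in\{a_i,b_j\}$. All pairs except $\{v,v'\}$ span edges. The primitive edge vectors are $pc-x$, $qc-y$ and $c-c'$, up to sign, and the lengths are $2q$, $2p$ and $2pq$. So $L\cdot C\ge2p=k+(p+3)$.

We check that $\gamma_{X,k}\le p+3$. At a vertex $2pq\,c$ the monoid is generated by the primitive edge vectors, so $W_{\min}(u)\le k_u$. At $v$ the monoid is the degree zero part of $S+\Z x$. Put $\bar c=c-x/p$ and $\bar y=y-qx/p$. By the second relation, each of its elements can be written as
\[
u=h\bar y+\bar c_1+\dots+\bar c_e,\qquad0\le h\le q.
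\]
Grouping the $\bar c_i$ in sets of $p$ gives $k_u\ge e/p$. We have $W_{\min}(\bar c)=1/p$, and the relation $\sum\bar a_i=A'\bar y$ gives $W_{\min}(\bar y)\le q/p+A/A'$. Therefore
\[
W_{\min}(u)-k_u\le q\,(q/p+A/A')<p+3.
\]
At $v'$ the same computation gives the bound $q\,(p/q+A/A')<p+1$. Now use \eqref{eq.toric}.

Finally, consider the midpoint $u_0=qx+py$ of $v$ and $v'$. Subtracting any $c$ from $u_0-v=py-qx$ leaves a negative coefficient of $y$ in the normal form. Since $p$ and $q$ are coprime, $u_0-v$ is therefore irreducible in the monoid at $v$. Likewise $u_0-v'$ is irreducible at $v'$. So the weight $u_0$ occurs twice in the sum of the spaces of $1$-jets at these two points, but only once in $H^0(X,L)$. Hence $L$ is not $3$-jet ample.
\end{example}

\section{Fujita's jet ampleness conjecture on spherical varieties}\label{sec.fujita}

Let $\mathfrak b_i$ be nonzero ideal sheaves and let $c_i\in\Q_{\ge0}$. Take a log resolution $\pi\colon X'\to X$ with $\mathfrak b_i\CO_{X'}=\CO_{X'}(-E_i)$. The multiplier module is
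\[
\CJ\Bigl(\prod\mathfrak b_i^{c_i}\Bigr)=\pi_*\CO_{X'}\Bigl(K_{X'}-\Bigl\lfloor\sum c_iE_i\Bigr\rfloor\Bigr)\subseteq\omega_X.
\]
It equals $\omega_X$ away from the zeros of the $\mathfrak b_i$, because spherical varieties have rational singularities \cite[Section 2.3]{Per14}. We use two standard theorems. Their proofs in \cite[Sections 9.4 and 9.6]{Laz04} take place on $X'$ and apply to multiplier modules without change.
\begin{itemize}
\item (Nadel) If $L$ is ample, each $L\otimes\mathfrak b_i$ is globally generated, and $\sum c_i<1$, then $H^1(X,\CJ(\prod\mathfrak b_i^{c_i})\otimes L)=0$.
\item (Skoda) For an integer $a\ge1$, we have $\CJ(\mathfrak a^{n+a-1})\subseteq\mathfrak a^a\omega_X$.
\end{itemize}

\begin{proof}[Proof of Theorem~\ref{thm.fujita}]
The case $X=\PP^1$ is clear, so let $n\ge2$. Fix a closed orbit $Y$ and an integer $1\le a\le k+1$, and put $c=k+1-a$. By Proposition~\ref{prop.reduction}, it suffices to find sections with any prescribed value modulo $\m_{x_Y}^a$ that vanish modulo $\m_{x_{Y'}}^c$ for all $Y'\ne Y$.

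Put $\ell=n+k+1$. By Proposition~\ref{prop.curves}, $\ell_{Y'}\ge\ell$ for every closed orbit $Y'$. Let $\CU_0=\CU\cap\m_{x_Y}$, and let $\mathfrak a\subseteq\CO(U)$ be the ideal it generates. This ideal has finite colength. If $n=r$, this holds because $\mathfrak a=(\chi^{w_1},\dots,\chi^{w_m})$. If $n>r$, then $\CO(U)/\mathfrak a$ is spanned by $\CF_{n-1}\subseteq H^0(X,L)$, by Theorem~\ref{thm.bounds}(1).

Let $\mathfrak b$ be the base ideal of the subspace $\CU_0^\ell\subseteq\CF_\ell$ of $H^0(X,L)$, and let $\mathfrak s$ be the ideal of the section $1\in\CF_\ell$. Put
\[
\CJ=\CJ\bigl(\mathfrak b^{(n+a-1)/\ell}\,\mathfrak s^{c/\ell}\bigr).
\]
The exponents have sum $(n+k)/\ell<1$, so $H^1(X,\CJ\otimes L)=0$. On $U$ we have $\CJ=\CJ(\mathfrak a^{n+a-1})\subseteq\m_{x_Y}^a\omega_X$, and $x_Y$ is an isolated point of the support of $\omega_X/\CJ$.

Let $x'=x_{Y'}$ with $Y'\ne Y$. Suppose that $Y'$ is adjacent to $Y$ in the direction $w_i$. Near $x'$, the ideal $\mathfrak s$ is generated by a power of $\chi^{-w_i}\in\m_{x'}$ with exponent at least $\ell$. So $\CJ\subseteq\m_{x'}^c\omega_X$. Suppose instead that $Y'$ is not adjacent to $Y$. Letting $j\to\infty$ in Proposition~\ref{prop.two}(2) shows that $\mathfrak b$ and $\mathfrak s$ lie in the integral closure of $\m_{x'}^\ell$. So $\CJ\subseteq\CJ(\m_{x'}^{n+k})\subseteq\m_{x'}^{k+1}\omega_X$.

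Now take a section of $(\omega_X/\CJ)\otimes L$ with the prescribed value at $x_Y$ and zero elsewhere, and lift it to $H^0(X,\omega_X\otimes L)$.
\end{proof}

\section{Division of sections on toroidal varieties}\label{sec.division}

On a toric variety, one divides $\chi^u$ by $\chi^{w_i}$ by subtracting weights. On a spherical variety, the simple summands of a product are not determined in this way. We replace subtraction by a Koszul complex argument, in the manner of Castelnuovo--Mumford regularity and Skoda's theorem.

\subsection{Review: Toroidal varieties}

A spherical variety is \emph{toroidal} if no color contains an orbit. The orbit $X^\circ$ has a smooth projective toroidal embedding. For any smooth projective toroidal variety $Z$, the following hold \cite[Sections 29 and 30]{Tim11}.

The $G$-stable prime divisors $Z_j$ have simple normal crossings. Their nonempty intersections $Z_J$ are the orbit closures, and each is again smooth and toroidal. The $Z_J$ correspond to the cones of a smooth fan with support $\CV$, whose rays are the valuations of the $Z_j$. The colors are base point free. Moreover,
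\begin{equation}\label{eq.canonical}
-K_Z\sim\sum_jZ_j+\sum_Dm_DD,
\end{equation}
where the $m_D$ are positive integers and $m_D\ge2$ if $\langle D,\cdot\rangle=0$. For this formula see \cite{Br97} and \cite[Theorem 2.15, Corollary 2.16]{Pas17}.

We use Kawamata--Viehweg vanishing in the following form. Let $\Delta$ be a simple normal crossing $\Q$-divisor with coefficients in $[0,1]$, and let $N$ be an integral divisor with $N-K_Z-\Delta$ ample. Then $N$ has no higher cohomology, and its sections restrict onto those on any intersection of components of $\lfloor\Delta\rfloor$. The second assertion follows from the first by adjunction, one component at a time.

\subsection{The division theorem}

In the next two statements, $N$ is an integral divisor on $Z$ with
\begin{equation}\label{eq.N}
N\equiv\eta-\sum_j\theta_jZ_j,\qquad\eta\text{ a nef $\Q$-divisor},\quad\theta_j\in[0,1)\cap\Q.
\end{equation}

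\begin{lemma}\label{lem.vanishing}
We have $H^i(Z,N)=0$ for $i>0$. If $\theta_j=0$ for all $j\in J$, then $H^0(Z,N)\to H^0(Z_J,N)$ is onto.
\end{lemma}

\begin{proof}
Choose an effective ample $B$-stable divisor $H=\sum h_jZ_j+\sum h_DD$ that does not contain $Z_J$. It exists because a nonzero restriction map of $G$-modules is nonzero on some highest weight vector. For small rational $\epsilon>0$, put $\Delta=\sum(1-\theta_j-\epsilon h_j)Z_j$. Its coefficients lie in $[0,1]$ and equal $1$ for $j\in J$. By \eqref{eq.canonical},
\[
N-K_Z-\Delta\equiv\eta+\sum_D(m_D-\epsilon h_D)D+\epsilon H,
\]
which is ample.
\end{proof}

\begin{theorem}\label{thm.division}
Let $d=\dim Z\ge1$. Let $A_1,\dots,A_d$ be effective integral combinations of colors such that $\eta-\sum A_i$ is nef. Then
\[
H^0(Z,N)=\sum_{i=1}^dH^0(Z,A_i)\cdot H^0(Z,N-A_i).
\]
\end{theorem}

\begin{proof}
Suppose first that each $A_i$ is a single color. Let $C$ be the common zero scheme of general sections $f_i$ of $A_i$, for $2\le i\le d$. It is empty, or a smooth curve with no component inside any $Z_j$. By Lemma~\ref{lem.vanishing}, the terms of its Koszul resolution have no higher cohomology after twisting by $N$ or by $N-A_1$. Hence
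\[
H^0(C,N)=H^0(Z,N)\Big/\sum_{i\ge2}f_iH^0(Z,N-A_i),
\]
and $H^0(Z,N-A_1)\to H^0(C,N-A_1)$ is onto. It remains to show that
\[
H^0(Z,A_1)\otimes H^0(C_0,N-A_1)\longrightarrow H^0(C_0,N)
\]
is onto for every component $C_0$ of $C$.

If $A_1\cdot C_0=0$, a general section of $A_1$ has no zero on $C_0$, and we are done. Otherwise, two general sections give an exact sequence
\[
0\to\CO_{C_0}(N-2A_1)\to\CO_{C_0}(N-A_1)^{\oplus2}\to\CO_{C_0}(N)\to0.
\]
So it suffices to show that $N-2A_1-K_{C_0}$ has positive degree. By adjunction and \eqref{eq.canonical}, this degree is
\[
\Bigl(\eta-\sum_iA_i\Bigr)\cdot C_0+\Bigl(\sum_Dm_DD-A_1\Bigr)\cdot C_0+\sum_j(1-\theta_j)Z_j\cdot C_0.
\]
All terms are nonnegative. If the sum were zero, then $m_{A_1}=1$, and every $B$-stable prime divisor other than $A_1$ would have degree zero on $C_0$. Intersecting $\operatorname{div}\chi^u$ with $C_0$ would then give $\langle A_1,u\rangle=0$ for all $u$. This forces $m_{A_1}\ge2$, a contradiction.

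In general, use induction on the total number of colors in the $A_i$, counted with multiplicity. The statement is trivial if some $A_i=0$. Otherwise choose colors $D_i\le A_i$. The first case gives $H^0(N)=\sum_iH^0(D_i)H^0(N-D_i)$. Apply the inductive hypothesis to $N-D_i$, with $A_i$ replaced by $A_i-D_i$.
\end{proof}

The Koszul complex alone would require $d+1$ divisors. The saving of one, which comes from the colors in $-K_Z$, is what leads to the sharp constant $n-2$.

\subsection{Bounds for the constants}

We return to $X$ and $Y$, with $v_Y=0$, and assume that $n>r$.

\begin{lemma}\label{lem.peel}
Let $(\delta,\mu)$ be admissible and put $\xi=\xi_\mu$. Let $V(\delta,u)$ be a summand of $F(\delta,\xi)$ such that $\mu$ is a vertex of $\Pi_u$. Let $\mathcal S$ be a set of outer colors with $|\mu|+\sum_{D\in\mathcal S}\lfloor\eta_D\rfloor>n-1$. Then
\[
V(\delta,u)\subseteq\sum_{\mu_i\ge1}V_i\,F(\delta-\delta_i,\xi-w_i)+\sum_{D\in\mathcal S,\ \eta_D\ge1}V_D\,F(\delta-D,\xi).
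\]
\end{lemma}

\begin{proof}
Let $s$ be the number of nonzero $\mu_i$. Let $e$ be the number of spherical roots that occur in $\tau=\xi-u$. Since $\mu$ is a vertex of $\Pi_u$, these $s$ vectors $w_i$ and $e$ roots are linearly independent. So $s+e\le r$.

Let $Z$ be a smooth projective toroidal embedding of $X^\circ$, and put
\[
N=\delta+\Bigl\lfloor-\sum_j\langle Z_j,\xi\rangle Z_j\Bigr\rfloor.
\]
The valuations of the $Z_j$ generate $\CV$. So for any integral combination of colors $A$, we have $H^0(Z,N-A)=F(\delta-A,\xi)$ and $H^0(Z,A)=F(A,0)$. Adding the $\Q$-principal divisor of $\chi^\xi$ shows that \eqref{eq.N} holds, where $\theta_j$ is the fractional part of $-\langle Z_j,\xi\rangle$ and
\[
\eta=\sum_i\mu_iT_i+\sum_{D\text{ outer}}\eta_DD,\qquad T_i=\sum_{D\text{ inner}}\langle D,w_i\rangle D\ge0.
\]

The face $\CV\cap\tau^\perp$ of $\CV$ has dimension $r-e$. Choose a cone of that dimension of the fan of $Z$ inside it. The corresponding orbit closure $Z_J$ has dimension $d=n-r+e\ge1$. For $j\in J$ we have $\langle Z_j,\xi\rangle=\langle Z_j,u\rangle\in\Z$. Hence $\theta_j=0$ for $j\in J$, and the section $\chi^u$ of $N$ does not vanish identically on $Z_J$.

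By hypothesis, the integer $\sum_i\lfloor\mu_i\rfloor+\sum_{D\in\mathcal S}\lfloor\eta_D\rfloor$ exceeds $n-1-s$. So it is at least $n-s\ge d$. Choose $A_1,\dots,A_d$ from the list with $\lfloor\mu_i\rfloor$ copies of each $T_i$ and $\lfloor\eta_D\rfloor$ copies of each $D\in\mathcal S$. Then $\eta-\sum A_l$ is nef. The restrictions of the $A_l$ to $Z_J$ are $B$-stable and contain no orbit, so they are effective combinations of colors of $Z_J$.

Apply Theorem~\ref{thm.division} on $Z_J$ and lift the sections by Lemma~\ref{lem.vanishing}. We find that the submodule $\sum_lF(A_l,0)F(\delta-A_l,\xi)$ of $F(\delta,\xi)$ maps onto $H^0(Z_J,N)$. The module $V(\delta,u)$ injects into $H^0(Z_J,N)$, and $F(\delta,\xi)$ is multiplicity-free. So this submodule contains $V(\delta,u)$.

Finally, multiplying the first factor by $\chi^{w_i}$ and the second by $\chi^{-w_i}$ gives
\[
F(T_i,0)\,F(\delta-T_i,\xi)=V_i\,F(\delta-\delta_i,\xi-w_i).\qedhere
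\]
\end{proof}

\begin{theorem}\label{thm.bounds}
Suppose that $n>r$ and $n\ge2$. Then:
\begin{enumerate}
\item $\CO(U)=\sum_{i\ge0}\CU^i\cdot\CF_{n-1}$;
\item $t_Y(j)\le j+n-2$ for all $j$, and hence $\gamma_{Y,k}\le n-2$;
\item $\Gamma_Y\le n-2$.
\end{enumerate}
\end{theorem}

\begin{proof}
(1) Call the right-hand side $\mathcal M$. By Cramer's rule, there is an integer $b\ge1$ such that the vertices of all the polytopes $\Pi_u$, for $u\in Q\cap M$, lie in $\frac1b\Z^m_{\ge0}$. It suffices to show that $F(\delta,\xi_\mu)\subseteq\mathcal M$ for all $\mu\in\frac1b\Z_{\ge0}^m$ and all $\delta$. We use induction on $\mu$ in the lexicographic order, which is a well-order on this set.

For fixed $\mu$, it is enough to treat admissible pairs, since $F(\delta,\xi_\mu)$ increases with $\delta$. For these we use a second induction, on the size. If the size is at most $n-1$, then $F(\delta,\xi_\mu)\subseteq\CF_{n-1}$. Otherwise, take a summand $V(\delta,u)$. Let $\mu'$ be the lexicographically least point of $\Pi_u$, which is a vertex. If $\mu'\ne\mu$, then $V(\delta,u)\subseteq F(\delta,\xi_{\mu'})\subseteq\mathcal M$. If $\mu'=\mu$, apply Lemma~\ref{lem.peel} with $\mathcal S$ the set of all outer colors. Each space $F$ on its right-hand side has a smaller $\mu$, or comes from an admissible pair with the same $\mu$ and smaller size. So again $V(\delta,u)\subseteq\mathcal M$.

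(2) Put $\m=\m_{x_Y}$ and $\CU_0=\CU\cap\m$. We have $\CU=\Bbbk\oplus\CU_0$ and $\CF_{n-1}=\Bbbk\oplus(\CF_{n-1}\cap\m)$. By (1), the quotient $\CO(U)/\m^{j+1}$ is spanned by $\CU_0^j$ and the spaces $\CU_0^i\CF_{n-1}$ with $i\le j-1$. All of these lie in $\CF_{j+n-2}$.

(3) We show by induction on $c\ge1$ that $W_{\max}(u)>c+n-3$ implies $k_u\ge c$. For $c=1$ the hypothesis gives $u\ne0$, and Lemma~\ref{lem.basic}(2) applies.

Let $c\ge2$. Choose a vertex $\mu$ of $\Pi_u$ with $|\mu|=W_{\max}(u)>n-1$. Choose $\delta$ so large that $(\delta,\mu)$ is admissible and $\chi^u\in F(\delta,\xi_\mu)$. Lemma~\ref{lem.peel} with $\mathcal S=\emptyset$ gives
\[
\chi^u\in\sum_{\mu_i\ge1}V_i\,F(\delta-\delta_i,\xi_\mu-w_i).
\]
Every $u'\preceq\xi_\mu-w_i$ has $W_{\max}(u')\ge|\mu|-1$. By induction and Lemma~\ref{lem.basic}, we get $F(\delta-\delta_i,\xi_\mu-w_i)\subseteq I^{c-1}$ and $V_i\subseteq I$. Thus $k_u\ge c$.

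Taking $c=k_u+1$ now shows that $W_{\max}(u)\le k_u+n-2$.
\end{proof}

\section{Curves of small degree on spherical varieties}\label{sec.curves}

This section compares $\ell_Y$ with degrees of curves. The comparison is close to Brion's description of the cone of curves in \cite{Br93,Br97}. We need actual curves and not only their classes, so we give a proof.

A simple root $\alpha$ \emph{moves} a color $D$ if $D$ is not stable under the minimal parabolic subgroup of $\alpha$. Every color is moved by some simple root. Let $s$ be a $B$-eigensection of weight $\omega$ of a linearized line bundle. By Luna's results \cite{Lu97,Lu01} (see also \cite[Section 30]{Tim11}), a simple root $\alpha$ that moves a color is of one of three types, and so are the colors it moves.
\begin{itemize}
\item[$(a)$] $\alpha\in\Sigma$. It moves two colors $D^\pm$, with $\langle D^\pm,\alpha\rangle=1$ and $\langle\alpha^\vee,\omega\rangle=\ord_{D^+}s+\ord_{D^-}s$.
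\item[$(2a)$] $2\alpha\in\Sigma$. It moves one color $D$, with $\langle D,2\alpha\rangle=2$.
\item[$(b)$] $\alpha,2\alpha\notin\Sigma$. It moves one color $D$, with $\langle\alpha^\vee,\omega\rangle=\ord_Ds$.
\end{itemize}
Luna's axioms also give the following fact.
\begin{itemize}
\item[$(*)$] Let $\langle D,\sigma\rangle>0$ for a color $D$ and $\sigma\in\Sigma$. Suppose that $D$ has type $(a)$ or $(2a)$, or that $\sigma$ is a multiple of a simple root. Then $\sigma\in\{\beta,2\beta\}$ for a simple root $\beta$ that moves $D$.
\end{itemize}

\begin{proposition}\label{prop.curves}
For every closed orbit $Y$ there is a $B$-stable curve $C$ with $L\cdot C\le\ell_Y$.
\end{proposition}

\begin{proof}
By Borel's theorem on the Chow variety, any curve degenerates to an effective sum of $B$-stable curves. So it is enough to find some curve of degree at most $\ell_Y$. Take $v_Y=0$, and let $\omega$ be the weight of the section $1$.

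\emph{Bounded edges.} Let $\Phi$ be a bounded edge of $\widehat P$. The product $R_{j,u}R_{j',u'}$ involves only weights $u''\preceq u+u'$, and distinct points of $\Phi$ are incomparable for $\preceq$. So the homogeneous coordinate ring of $X_\Phi$ is graded by $(j,u)$. Projection onto highest weight lines is then an algebra homomorphism onto the toric ring of the segment $\Phi$. It defines a curve whose degree is the lattice length of $\Phi$.

\emph{Outer colors.} Let $D$ be an outer color. We look for a curve of degree at most $a_D$. For a simple root $\alpha$ with $\langle\alpha^\vee,\omega\rangle>0$, the flag variety $Y$ contains a Schubert curve of degree $\langle\alpha^\vee,\omega\rangle$. This settles type $(b)$.

In the other two types, $\langle D,\cdot\rangle$ is negative somewhere on $-\Sigma\subseteq Q$. So it is negative along some edge $\Phi$ of $\widehat P$ at $0$. If $\Phi$ is bounded, then $a_D+\langle D,\cdot\rangle$ is nonnegative on $\Phi$ and drops by at least one at each lattice step. Hence $\Phi$ has length at most $a_D$, and the first part applies.

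Otherwise $\Phi=-\Q_{\ge0}\sigma$ for some $\sigma\in\Sigma$. By $(*)$, we have $\sigma\in\{\beta,2\beta\}$ for a simple root $\beta$ that moves $D$. Write $P\cap\Phi=[0,-t\sigma]$, so that $t\langle D,\sigma\rangle\le a_D$.

If $t=0$, some $E$ has $a_E=0$ and $\langle E,\sigma\rangle>0$. It is not $G$-stable, so by $(*)$ it is a second color moved by $\beta$. Then $\langle\beta^\vee,\omega\rangle=a_D$, and we take the Schubert curve.

Let $t>0$. Let $G_\beta$ be the Levi subgroup with simple root $\beta$, and let $\zeta$ be a dominant cocharacter with centralizer $G_\beta$. In each degree of the coordinate ring of $X_\Phi$, all highest weights have the same pairing with $\zeta$. Projection onto the top $\zeta$-weight spaces is therefore an algebra homomorphism. Its image is the subalgebra formed by the simple $G_\beta$-modules generated by the highest weight vectors. This is a multiplicity-free domain with saturated weight monoid, so it is normal.

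We obtain a normal surface $S\subseteq X_\Phi$ on which $G_\beta$ acts through $\mathrm{PGL}_2$, with a dense orbit and weight lattice $\Z\sigma$. The root subgroups of $B^-$ outside $G_\beta$ act trivially on $S$. So each closed orbit of $S$ contains a $B^-$-fixed point of $X_\Phi$. Since $\Phi$ has one vertex, $S$ has a single closed orbit.

If the generic stabilizer in $\mathrm{PGL}_2$ contained a maximal unipotent subgroup, there would be two closed orbits. So it is a maximal torus or its normalizer. Accordingly, either $\sigma=\beta$ and $S=\PP^1\times\PP^1$, or $\sigma=2\beta$ and $S=\PP^2$. Comparing the decompositions of the spaces of sections into simple modules gives $L|_S=\CO(p,q)$ with $\min\{p,q\}=t$ in the first case, and $L|_S=\CO(2t)$ in the second. A ruling or a line then has degree $t\langle D,\sigma\rangle\le a_D$.
\end{proof}

\end{document}
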